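\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On cycles and paths modulo $k$ in $3$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyngsie and Merker proved that for odd $k$, every sufficiently large $3$-connected cubic graph contains cycles of all lengths modulo $k$. They left open the case of even $k$ and the case of regular graphs of higher degree. We settle both by showing that, for every $k$, a $3$-connected graph of sufficiently large diameter contains cycles of all even lengths modulo $k$, and of all lengths modulo $k$ unless it is bipartite. For odd $k$, any two vertices of such a graph are moreover joined by paths of all lengths modulo $k$.
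\end{abstract}

\section{Introduction}

A bipartite graph has no cycle of odd length modulo an even number $k$. In graphs of large degree this is essentially the only obstruction to a prescribed residue. Bollob\'as~\cite{Bo}, confirming a conjecture of Burr and Erd\H{o}s, showed that for odd $k$ large average degree forces cycles of all lengths modulo $k$. Thomassen~\cite{Th1} conjectured that minimum degree $k+1$ forces cycles of all even lengths modulo $k$, and cycles of all lengths modulo $k$ if the graph is $2$-connected and non-bipartite. Both conjectures were proved by Gao, Huo, Liu and Ma~\cite{GHLM}. Refinements for minimum degree $k$ were obtained by Bai, Grzesik, Li and Prorok~\cite{BGLP} and by Luo, Ma and Zhao~\cite{LMZ}.

Much less is known when the degrees do not grow with $k$. Minimum degree three forces a cycle of length $0\bmod 3$ by a theorem of Chen and Saito~\cite{CS}, and a cycle of length $0\bmod 4$ by a theorem of Dean, Lesniak and Saito~\cite{DLS}. For general $k$ some further hypothesis is necessary. Thomassen~\cite{Th2} obtained all even lengths modulo $k$ in graphs of minimum degree at least three and large girth. For odd $k$, Martinsson and Steiner~\cite{MS} obtained all lengths modulo $k$ in large graphs with sufficiently good vertex expansion.

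The closest earlier result is due to Lyngsie and Merker~\cite{LM}. They proved that for odd $k$, every sufficiently large $3$-connected cubic graph contains cycles of all lengths modulo $k$. For even $k$ their method gives half of the residues, or a quarter if $4\mid k$, and they suggested that all even residues should occur. They also suggested that their theorem might extend to $d$-regular graphs. It does not extend to all large $3$-connected graphs, as $K_{3,n}$ shows.

We resolve both questions. In fact no assumption on the degrees is needed once large order is replaced by large diameter, and the method also gives paths with prescribed ends.

\begin{theorem}\label{ThMain}
For every positive integer $k$ there is an integer $f(k)$ such that the following hold for every $3$-connected graph $G$ of diameter at least $f(k)$.\\
(1) $G$ contains cycles of all even lengths modulo $k$.\\
(2) If $G$ is not bipartite, then $G$ contains cycles of all odd lengths modulo $k$.\\
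(3) Any two distinct vertices of $G$ are joined by paths of all even lengths modulo $k$, or by paths of all odd lengths modulo $k$.
\end{theorem}

For odd $k$, assertion (3) gives paths of all lengths modulo $k$. To our knowledge this is new even for cubic graphs. A large connected regular graph has large degree or large diameter, so Theorem~\ref{ThMain} and the results of~\cite{GHLM} quoted above yield the following, with a bound independent of the degree.

\begin{corollary}
For every $k$ there is an integer $n_k$ such that every $3$-connected regular graph on at least $n_k$ vertices contains cycles of all even lengths modulo $k$, and of all lengths modulo $k$ if it is not bipartite.
\end{corollary}

Our proof uses necklaces, as in~\cite{LM}. We enlarge sets of residues by means of their stabilizers, as in~\cite{MS}, and we obtain paths of different lengths from non-separating cycles, following Bondy and Vince~\cite{BV}. The main additional tools are Lemma~\ref{LeTree}, which deals with vertices of large degree, and Lemmas~\ref{LeCover} and~\ref{LeBraid}, which provide even cycles when necklaces provide only odd ones. Section~\ref{SecEx} shows that neither hypothesis of Theorem~\ref{ThMain} can be dropped.

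\section{Some preliminaries}

Graphs are finite and simple. Theorem~\ref{ThMain} for $4k$ implies the theorem for $k$, so we fix a multiple $k$ of $4$. All constants may depend on $k$. The letter $G$ always denotes a $3$-connected graph, and $G$ is \emph{good} if it satisfies (1), (2) and (3).

We write $|P|$ for the length of a path or cycle $P$, and $N_r(v)$ for the set of vertices at distance at most $r$ from $v$. For a subgraph $H$, an \emph{$H$-path} is a nontrivial path with both ends in $H$ and with no edge or internal vertex in $H$. A \emph{$t$-fan} from $v$ to $U$ consists of $t$ paths from $v$ to $U$ which pairwise share only $v$ and meet $U$ only in their last vertices. We use Menger's theorem freely, including the following form due to Perfect~\cite{Pe}: if $v$ has a $3$-fan to $U$, then the two ends of any $2$-fan from $v$ to $U$ are among the ends of some $3$-fan from $v$ to $U$.

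\begin{lemma}[Chiba, Ota and Yamashita~\cite{COY}]\label{LeCOY}
Let $x,y$ be distinct vertices of a graph $H$ of order at least four such that $H+xy$ is $2$-connected. If at most one vertex other than $x,y$ has degree less than three, then $H$ has two $(x,y)$-paths whose lengths differ by one or two.
\end{lemma}

The next lemma is a variant of results of Tutte~\cite{Tu} and of Thomassen and Toft~\cite{TT}.

\begin{lemma}\label{LeNonsep}
(1) Suppose that $W\subseteq V(G)$, $|W|\ge3$ and $G-W$ contains a cycle. Then $G-W$ contains an induced cycle $C$ such that every component of $G-C$ meets $W$.\\
(2) Suppose that $H-W$ contains an $(x,y)$-path, and that every vertex of $H$ outside $W\cup\{x,y\}$ has a $3$-fan to $W\cup\{x,y\}$. Then $H-W$ contains an induced $(x,y)$-path $P$ such that every component of $H-P$ meets $W$.
\end{lemma}

\begin{proof}
Choose the cycle, or the induced path, so that the union $U$ of the components meeting $W$ is as large as possible.

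(1) At least three vertices of $C$ have neighbors in $U$. A chord of $C$, or a component missing $W$, gives a $C$-path avoiding $U$. One of the two arcs between its ends has an internal vertex with a neighbor in $U$. Replacing this arc by the $C$-path enlarges $U$, a contradiction.

(2) Mark $x$, $y$ and the vertices of $P$ with a neighbor in $U$. If a component missing $W$ has neighbors on both sides of a marked vertex, then rerouting $P$ through it and shortening to an induced path enlarges $U$. So the neighbors of each such component lie in a segment of $P$ bounded by consecutive marked vertices. These two vertices separate the component from $W\cup\{x,y\}$, which is impossible.
\end{proof}

In particular, each vertex of $C$ and each internal vertex of $P$ has a path to $W$ avoiding the rest of $C$ or $P$.

A family of paths is \emph{full} if its members of length at least two realize all even residues or all odd residues modulo $k$. A $2$-connected graph is \emph{flexible} if any two distinct vertices are joined by a full family of paths.

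\begin{lemma}\label{LeFlexible}
If $G$ has a flexible subgraph $H$, then $G$ satisfies (3). If moreover $H$ is bipartite, then $G$ is good.
\end{lemma}

\begin{proof}
Any two vertices of $G$ have disjoint paths to $H$, which gives (3). Let $H$ be bipartite. An edge of $H$ and a full family between its ends give (1). Suppose that $G$ is not bipartite, and let $H'\supseteq H$ be a maximal $2$-connected bipartite subgraph. Take an $H'$-path and extend it by two disjoint paths in $H'$ to an $H$-path $P$. Then $H\cup P$ is not bipartite, so $P$ and a full family between its ends give (2).
\end{proof}

A \emph{bead} is a graph $B$ with two \emph{ends} $x,y$ such that $B+xy$ is $2$-connected and the $(x,y)$-paths of $B$ form a full family. A \emph{chain} is a sequence of beads placed end to end and otherwise disjoint. A \emph{necklace} is a cyclic sequence of at least three beads arranged in the same way. Appending a path to a bead gives a bead, so a chain of at least three beads closed up by a path is a necklace. A necklace is \emph{twisted} if its beads are bipartite but their union is not.

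\begin{lemma}\label{LeNecklace}
If $G$ contains a necklace, then $G$ satisfies (2) and (3). If the necklace is not twisted, then $G$ is good.
\end{lemma}

\begin{proof}
Given two vertices of the necklace, choose a bead containing neither of them except possibly as ends. The other beads contain disjoint paths from the two vertices to the ends of this bead. Hence the necklace is flexible. If it is bipartite, apply Lemma~\ref{LeFlexible}. If it is twisted, then the cycles going around it are odd and realize all odd residues. Finally suppose that a bead contains an odd cycle. Linking its ends to that cycle gives end-to-end paths of both parities, and varying the path in another bead gives cycles of all residues.
\end{proof}

\begin{lemma}\label{LeTree}
For every $c$ there is an $h$ with the following property. Let $X\subseteq G$ contain $c$ paths such that any two vertices of $X$ lie on one of them. Let $T\subseteq G-X$ be a complete binary tree of height $h$. Suppose that each leaf of $T$ has a $2$-fan to $X$, and that the paths of these fans are internally disjoint from $T$ and from each other. Then $G$ is good.
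\end{lemma}

\begin{proof}
Call the paths of the fans \emph{legs}, and their ends in $X$ \emph{feet}. The \emph{height} of a pair of leaves is half their distance in $T$. If no pair from a set of leaves has height $i$, then the set has equally many ancestors at heights $i-1$ and $i$. This implies:
\begin{quote}
$(*)$ For $h'\le h$, a set containing more than a $2^{-\lfloor h'/k\rfloor}$ fraction of the leaves has pairs of $k$ consecutive heights, all at most $h'$.
\end{quote}

Color each leaf by one of the $c$ paths containing both its feet, by the positions of its first and second foot on that path modulo $k$, and by the lengths of the corresponding legs modulo $k$. Some color class $L$ has density at least $\varepsilon=1/(ck^4)$. Let $P$ be its path, shortened to run from the first foot of some $u_1\in L$ to the second foot of some $u_2\in L$ while still containing all feet of $L$. These two legs, $P$ and the $(u_1,u_2)$-path of $T$ form a cycle $C$. For $\{u_1,u_2\}\subseteq L'\subseteq L$, let $H(L')$ consist of $P$, the legs of $L'$ and the least subtree of $T$ containing $L'$. This graph arises from $C$ by adding ears, so it is $2$-connected.

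We show that $H(L)$ is flexible. Any two vertices $x,y$ lie in some $H(L')$ with $|L'|\le4$. Take disjoint paths in $H(L')$ from $x,y$ to vertices $x',y'$ of $C$. Fix $d$ with $4\cdot2^{-d}\le\varepsilon/2$, and discard all leaves sharing their ancestor at depth $d$ with a member of $L'$. For each remaining $u\in L$, name its feet $\phi(u),\psi(u)$ as follows. If both lie on one of the two $(x',y')$-arcs of $C$, then $\phi(u)$ is the one nearer to $x'$ on that arc. Otherwise $\phi(u)$ lies on the first arc and $\psi(u)$ on the second.

Recolor $u$ by the arcs involved and by the lengths modulo $k$ of the routes from $x'$ through $\phi(u)$ to $u$ and from $u$ through $\psi(u)$ to $y'$. Some class has density at least $\varepsilon/(6k^2)$. For large $h$, by $(*)$ it has pairs $u,u'$ of $k$ consecutive heights at most $h-d$. Their paths in $T$ avoid $H(L')$. After possibly exchanging $u$ and $u'$, the route
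\[
x',\ \phi(u),\ u,\ u',\ \psi(u'),\ y'
\]
is a path, of length congruent to a constant plus twice the height. These paths extend to a full family of $(x,y)$-paths.

By Lemma~\ref{LeFlexible}, (3) holds and we may assume that $H(L)$ is not bipartite. Since $k$ is even, this means that the two legs of a leaf of $L$ and the segment of $P$ between them form an odd cycle. Take pairs $u,u'\in L$ of $k$ consecutive heights, with the first foot of $u$ not after that of $u'$. Close the $(u,u')$-path of $T$ through $P$. Using the two first legs gives all even residues. Using the first leg of $u$ and the second leg of $u'$ gives all odd residues.
\end{proof}

\begin{lemma}\label{LeChain}
For every $M$, if the diameter of $G$ is sufficiently large, then $G$ is good or contains a chain of $M$ beads.
\end{lemma}

\begin{proof}
We build the chain from \emph{links}, each the union of two paths with the same ends. Let $Y\subseteq\Z_k$ be the set of lengths of end-to-end paths in the bead under construction, initially $\{0\}$. Let $q\Z_k$, where $q\mid k$, be the stabilizer of $Y$. If $q\le2$, the bead is complete and we start the next one. If $q\ge3$, then appending a link whose two paths have incongruent lengths modulo $q$ increases $|Y|$. So it suffices to append $Mk$ such links in succession, for arbitrary successive values $q\ge3$.

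Let $h$ be given by Lemma~\ref{LeTree} for $c=(2Mk+2)^2$, and let $R=(Mk+1)(h+3)$.

\smallskip
\underline{Case A. Some ball $N_R(v_0)$ induces a tree.}
Root the tree at $v_0$ and start the chain there. Every vertex of depth less than $R$ has at least two children. The union $X$ of the links built so far will consist of paths and at most $Mk$ cycles in series. It will end at a vertex $v$ of the tree and contain no other descendant of $v$. Notice that $X$ has a spanning tree with at most $2Mk+2$ leaves, so it has $c$ paths as in Lemma~\ref{LeTree}.

Let $T$ consist of a child $v^*$ of $v$ and its descendants in the next $h$ levels. For a leaf $u$ of $T$, let $T_u$ consist of $u$ and all its descendants. Obtain $G'$ from $G$ by deleting $X$ and the non-leaves of $T$. Suppose that the leaves of $T$ lie in distinct components of $G'$. The component of a leaf $u$ then has all its neighbors in $X$, apart from the parent of $u$. By $3$-connectivity $u$ has a $2$-fan to $X$ through its component. Lemma~\ref{LeTree}, applied to a binary subtree of $T$, shows that $G$ is good.

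Otherwise take a shortest path in $G'$ joining two of the trees $T_u$. Its ends have depth $R$. Together with the tree path between them it forms a cycle $C$ containing no further descendant of $v^*$. Let $p$ be the top vertex of this tree path, and let $p_1,p_2$ be the next two vertices on one side. The lengths of the two $(p,p_i)$-arcs of $C$ differ by $|C|-2i$, which is nonzero modulo $q$ for some $i\in\{1,2\}$. Choose a child $v'$ of $p_i$ outside $C$. The tree path from $v$ to $p$, the cycle $C$ and the edge $p_iv'$ form the next link. The depth has increased by at most $h+3$, so this step can be performed $Mk$ times.

\smallskip
\underline{Case B. Every ball of radius $R$ contains a cycle.}
Given $\rho\ge1$, put $r=R+2\rho+2$. We prove the following. If $v$ and $z$ are at distance $2r$, then there are $v',z'$ at distance $\rho$ with $N_\rho(z')\subseteq N_{2r}(z)$, and a suitable link from $v$ to $v'$ which lies in $N_{2r}(z)$ and meets $N_\rho(z')$ only in $v'$. For large diameter this statement can be iterated $Mk$ times in nested balls.

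Let $m$ be the midpoint of a shortest $(v,z)$-path $P$. Call a component of $G[N_r(m)\setminus N_R(m)]$ \emph{deep} if it has a vertex at distance $r$ from $m$. Let $H$ be induced by $N_R(m)$ and the components which are not deep. Then $H$ is connected and all its neighbors lie in deep components. Apply Lemma~\ref{LeNonsep}(1) with $W=V(G)\setminus V(H)$ to get a cycle $C\subseteq H$.

Every deep component contains a ball of radius $\rho$ centered at distance $R+\rho+1$ from $m$. In the component of $z$ choose this ball with its center on $P$ between $m$ and $z$. Choose such a ball also in every deep component containing neither $v$ nor $z$. We work in $G[N_r(m)]$, regarding the union of the chosen balls as a single vertex $y$. It suffices to find two $(v,y)$-paths with the same last edge whose lengths are incongruent modulo $q$. Suppose that there are none.

Each vertex of $C$ has a path to $\{v,y\}$ avoiding the rest of $C$, since every deep component contains $v$ or a chosen ball. Furthermore, no single vertex separates $C$ from $\{v,y\}$. After deleting a vertex of $H$ we can still reach a deep component, and after deleting any other vertex we can use $H$ and one of the halves of $P$.

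Call two vertices of $C$ \emph{linked} if they have disjoint paths to $v$ and $y$, in some order, avoiding the rest of $C$. A linked pair exists. The path from any third vertex of $C$ meets one of its two paths first, so the third vertex is linked to a member of the pair. Thus being equal or not linked is an equivalence relation with at least two classes.

A linked pair splits $C$ into arcs of congruent lengths. Some adjacent pair is linked, so $|C|\equiv2\pmod q$. Write $C=u_1u_2\cdots$, where $u_1$ and $u_2$ have disjoint paths to $v$ and $y$, respectively. Since $|C|\not\equiv4\pmod q$, no pair $u_i,u_{i+2}$ is linked. In particular $|C|$ is even. The path from $u_3$ therefore meets that of $u_1$ first, and gives a path from $u_3$ to $v$. The path from $u_4$ meets that of $u_2$ before meeting either path to $v$. Let $\alpha_1,\alpha_3$ be the lengths of the paths from $v$ to $u_1,u_3$. Leaving $C$ at $u_2$ gives $\alpha_1+1\equiv\alpha_3+1$, and leaving at $u_4$ gives $\alpha_1+3\equiv\alpha_3+1\pmod q$. This contradicts $q\ge3$.
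\end{proof}

A \emph{tube} of length $n$ is a subgraph of $G$ induced by disjoint sets $V_1,\ldots,V_n$ such that each $G[V_i]$ is connected, no edge joins $V_i$ to $V_j$ when $|i-j|>1$, and only $V_1$ and $V_n$ may have neighbors outside the tube.

\begin{lemma}\label{LeTube}
For every $M\ge3$ there is an $n(M)$ such that every tube of length $n=n(M)$ with three disjoint paths from $V_1$ to $V_n$ contains a bipartite flexible subgraph or a necklace of $M$ beads.
\end{lemma}

\begin{proof}
Choose the paths $P_1,P_2,P_3$, internally disjoint from $V_1\cup V_n$, with as few edges between different sets $V_i$ as possible. We claim that none of them visits $V_{i+2}$ and later $V_i$. Consider the union of their initial segments up to the first visit to $V_{i+2}$, their final segments from the last visit to $V_i$, and the graphs $G[V_i],G[V_{i+1}],G[V_{i+2}]$. Any two vertices miss an initial segment, a final segment and one of these three graphs. So the union has three disjoint paths from $V_1$ to $V_n$. If the claim failed, they would contradict our choice.

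Let $4\le i\le n-3$, and take a shortest path in $G[V_i]$ joining two of $P_1,P_2,P_3$, with ends $x,y$. If it is an edge, call it a \emph{site}. Otherwise let $w$ be the neighbor of $x$ on it. Then $w$ has a $3$-fan to $P_1\cup P_2\cup P_3$ inside $V_{i-2}\cup\cdots\cup V_{i+2}$. Indeed, after two other vertices are deleted, $w$ still has a path to $P_1\cup P_2\cup P_3$ in $G$. If this path leaves the five sets, it first meets three of them, and one of these is intact and meets $P_1$. We may choose the fan to have $x,y$ among its ends and to contain the edge $wx$. Call this fan a site.

Take sites for indices at least seven apart. They are disjoint and, by the claim, occur in the same order on all three paths. For large $n$ we can keep arbitrarily many sites of one type. The type records the paths containing the ends of the site, the order of two ends on the same path, and the positions of the ends and the lengths of the legs modulo $k$.

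\smallskip
\underline{Case A. Each site meets all three paths.}
Let $\ell_j$ be the length modulo $k$ of the legs to $P_j$, where $\ell_1=1$. The sites and the segments of the three paths between them form a $2$-connected bipartite graph $H$. Given $x,y\in V(H)$, choose a stretch of $3k+2$ consecutive sites containing neither vertex. If $x,y$ are on opposite sides of the stretch, we pass through it along one of the $P_j$ at a time, and mark that path. If they are on the same side, we join them to the stretch by disjoint paths, follow two of the $P_j$ at a time, and connect the two strands at the farthest site. In this case we mark the unused path.

In both cases a site can move the mark from $P_i$ to $P_j$, adding $\ell_i+\ell_j$ to the length modulo $k$. Use the first site to move the mark to $P_2$, and reserve the last site for completing the path. In each intermediate group of three sites we may move the mark along $2,3,2$ or along $2,3,1,2$. These choices differ by $2\ell_1=2$. Hence $H$ is flexible.

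\smallskip
\underline{Case B. The sites meet only $P_1$ and $P_2$.}
We show that three consecutive sites give two modifications of $P_1$ whose lengths differ by $2$ modulo $k$. If the sites are edges, compare $P_1$ with an excursion along $P_2$ between two sites. Otherwise we may assume that each site has two ends $x,x'$ on $P_1$, in this order and at distance $d$ along $P_1$, with legs of lengths $\alpha,\alpha'$, and a leg of length $\beta$ to $P_2$. The possible changes of length modulo $k$ include the following.
\[
\begin{array}{ll}
\text{detour from $x$ to $x'$ within one site:} & e=\alpha+\alpha'-d,\\
\text{leave at $x$ and return at $x'$ of the next site:} & e+2\beta,\\
\text{leave at $x$ and return at $x$ of the next site:} & 2\alpha+2\beta,\\
\text{leave at $x'$ and return at $x'$ of the next site:} & 2\alpha'+2\beta.
\end{array}
\]
So three sites realize $e$, $e+2\beta$, $e+2\beta+2\alpha$ and $e+2\beta+2\alpha'$. One of $\alpha,\alpha',\beta$ is $1$, as required.

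Consequently $3k$ sites give a bead, and we obtain a chain of $M$ beads with its ends on $P_1$. We close it using the rest of $P_1$, the sets $V_1,V_n$ and the path $P_3$.
\end{proof}

It remains to study tubes crossed by only two disjoint paths. A \emph{strip} is a bipartite graph $\Sigma$ with disjoint pairs of vertices $S$ (on the left) and $S'$ (on the right) such that
\begin{itemize}
\item $\Sigma$ has a \emph{linkage}, that is, two disjoint paths from $S$ to $S'$;
\item every vertex outside $S\cup S'$ has a $3$-fan to $S\cup S'$;
\item there are pairs $Z_1,\ldots,Z_4$, in this order from left to right, each separating $S$ from $S'$, such that $S,Z_1,\ldots,Z_4,S'$ are at pairwise distance at least $3k$.
\end{itemize}
Let $q$ be an even divisor of $k$ such that all linkages have the same total length $\tau$ modulo $q$. Define the following subsets of $\Z_q$:
\begin{align*}
\A&=\{|P| : P\text{ is a path joining the two vertices of }S\},\\
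\B&=\{\tau-|P| : P\text{ is a path joining the two vertices of }S'\}.
\end{align*}
Reversing left and right exchanges $\A$ with $\tau-\B$. For the rest of this section, congruences and membership in $\A,\B$ are understood modulo $q$. We write $[b,a]=\{b,b+2,\ldots,a\}$.

The paths $X=x_0x_1\cdots$ and $Y=y_0y_1\cdots$ of a linkage are its \emph{rails}. A \emph{bridge} is an edge outside the rails with both ends on them, or a component of $\Sigma-(X\cup Y)$ together with its edges to the rails. Its vertices on the rails are its \emph{feet}. An $(X\cup Y)$-path is an \emph{ear} if its ends lie on one rail, and a \emph{rung at $(i,j)$} if it joins $x_i$ to $y_j$. The \emph{position} of $(i,j)$ is $i+j$. A rung $R$ at $(i,j)$ gives
\[
a(R):=i+j+|R|\in\A,\qquad b(R):=i+j-|R|\in\B.
\]
A vertex is to the left of $(i,j)$ if it precedes $x_i$ on $X$ or $y_j$ on $Y$, and similarly for the right. We call $(i,j)$ a \emph{cut} if no bridge has feet both to its left and to its right. Each of $Z_1,\ldots,Z_4$ is a cut.

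Apply Lemma~\ref{LeNonsep}(2) to each rail in turn, with $W$ the vertex set of the other rail. We obtain a linkage whose rails are induced and for which $\Sigma-X$ and $\Sigma-Y$ are connected. Call such a linkage \emph{stable}. Each of its bridges has feet on both rails, and each internal vertex of a rail is an end of a rung. In particular, as $\Sigma$ is bipartite, $\A$ and $\B$ are nonempty subsets of the same parity class.

Replacing a segment of a rail by an ear, or exchanging the rails along two rungs, gives another linkage. Hence the following hold for any linkage.
\begin{itemize}
\item[(R1)] The length of an ear is congruent to that of the rail segment between its ends.
\item[(R2)] Let $R$ at $(i,j)$ and $R'$ at $(i',j')$ be disjoint rungs which \emph{cross}, that is, $i<i'$ and $j>j'$. Then $|R|+|R'|\equiv(i'-i)+(j-j')$. Equivalently,
\[
a(R')\equiv b(R)+2(i'-i),\qquad b(R')\equiv a(R)-2(j-j').
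\]
\end{itemize}

Let $R=w_0\cdots w_\ell$ be a rung with $w_0\in X$. An \emph{exit} of an internal vertex $w_t$ is a path from $w_t$ to the rails which meets $R$ only in its first vertex and the rails only in its last. It is a \emph{left} or \emph{right} exit according to the side of $R$ on which it ends. The rung is \emph{clean} if every internal vertex has an exit. By Lemma~\ref{LeNonsep}(2) applied to a bridge, any two of its feet on different rails are joined by a clean rung in that bridge.
\begin{itemize}
\item[(R3)] Let $t<t'$. If an exit from $w_t$ to $Y$ and an exit from $w_{t'}$ to $X$ are disjoint and are both left or both right, then $2(t'-t)\equiv0$.
\end{itemize}
Indeed, these exits and $R$ form two ears, each containing $w_t\cdots w_{t'}$, and two crossing rungs, neither using an edge of that segment. Comparing (R1) with (R2) gives (R3).

In the next three lemmas we assume $q\ge4$.

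\begin{lemma}\label{LeRung}
Let $R$ be a clean rung of any linkage, with $a=a(R)$ and $b=b(R)$.\\
(1) $[b,a]\subseteq\A\cup\B$.\\
(2) If every internal vertex of $R$ has a left exit, then $[b+2,a]\subseteq\A$. If every internal vertex has a right exit, then $[b,a-2]\subseteq\B$.
\end{lemma}

\begin{proof}
We use induction on $\ell=|R|$, the case $\ell=1$ being clear. Given an exit of $w_t$, reroute the rail on which it ends along the ear formed by the exit and a part of $R$. The other part of $R$ is a shorter rung of the new linkage. This rung is clean: follow an old exit until it meets the new rails, continuing to the left along the discarded rail segment if necessary. When the rerouting uses a left exit, this procedure turns left exits into left exits. By (R1), the interval of the new rung is congruent to the following.
\[
\begin{array}{c|cc}
 & \text{left exit} & \text{right exit}\\ \hline
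\text{exit to }X & [b,\,a-2t] & [b+2t,\,a]\\
\text{exit to }Y & [b,\,b+2t] & [a-2t,\,a]
\end{array}
\]

(1) Suppose that $b+2t\notin\A\cup\B$. By reversing left and right we may assume $0<t\le\ell/2$. Put $t'=\ell-t$. The table and the induction hypothesis show that $t<t'$, that $w_t$ has only right exits to $Y$, and that $w_{t'}$ has only right exits to $X$. Their exits are therefore disjoint, and (R3) gives $b+2t\equiv b+2t'$. But $b+2t'\in\B$ by the table, a contradiction.

(2) It suffices to prove the first assertion. If $w_1$ has a left exit to $X$, or $w_{\ell-1}$ has one to $Y$, apply induction to the resulting rung with interval $[b,a-2]$. Otherwise there are consecutive internal vertices $w_t,w_{t+1}$ of which only the first has a left exit to $Y$. This exit is disjoint from a left exit of $w_{t+1}$, which ends on $X$. Now (R3) gives $2\equiv0$, a contradiction.
\end{proof}

\begin{lemma}\label{LeCover}
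$\A\cup\B$ is a whole parity class of $\Z_q$.
\end{lemma}

\begin{proof}
Fix a stable linkage and a rung at $(1,j_1)$. Suppose that some $\sigma$ of the appropriate parity is not in $\A\cup\B$. We may take $1+j_1<\sigma\le1+j_1+q$. Call a pair joined by a rung \emph{low} or \emph{high} according as its position is less than or greater than $\sigma$. By Lemma~\ref{LeRung}(1), every such pair is low or high. Moreover, a clean rung $R$ has $a(R)\le\sigma-2$ at a low pair and $b(R)\ge\sigma+2$ at a high pair. The pair $(1,j_1)$ is low. A rung from the vertex of $X$ that is $q$ steps beyond $Z_1$ gives a high pair.

Choose a low pair $(i,J)$ with $J$ maximal and then $i$ maximal, and a clean rung $R$ at this pair. Set $i'=i+(\sigma-b(R))/2$. Then $i'>i$ and $i'+J\le\sigma-1$. In particular $i'\le q$, so there is a rung $R'$ at some $(i',j')$. By the choice of $i$, no rung joins $x_{i'}$ to $y_J$. Hence $j'\ne J$ and $R'$ is disjoint from $R$. If $j'<J$, then (R2) gives $\sigma\equiv a(R')\in\A$. So $j'>J$ and $(i',j')$ is high.

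Now choose a high pair $(I,j)$ with $I$ minimal and then $j$ minimal, and a clean rung $R''$ there. We have just shown that $I+J\le\sigma-1$. Set $j''=j-(a(R'')-\sigma)/2$. Then $I+j''\ge\sigma+1$, so $J<j''<j$. There is a rung at some $(i'',j'')$, and this pair is high. As before, $i''>I$ and the rung is disjoint from $R''$. By (R2), $\sigma\in\B$, a contradiction.
\end{proof}

A \emph{braid} consists of a sequence of disjoint $4$-cycles, called \emph{blocks}, whose two color classes are their \emph{left} and \emph{right pairs}, together with a perfect matching from the right pair of each block to the left pair of the next.

\begin{lemma}\label{LeBraid}
If $\A\cap\B=\emptyset$, then $\Sigma$ contains a braid which includes all vertices and edges of $\Sigma$ between $Z_2$ and $Z_3$.
\end{lemma}

\begin{proof}
Fix a stable linkage. The \emph{first pair} of a bridge consists of its leftmost feet on the two rails, and its \emph{first rung} is a clean rung in the bridge joining them. Define the \emph{last pair} and \emph{last rung} similarly. All exits of a first rung are right exits, and all exits of a last rung are left exits. Since $\A\cap\B=\emptyset$, Lemma~\ref{LeRung}(2) shows that
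\begin{equation}\label{EqShort}
2|R|<q\quad\text{for every first or last rung }R. \tag{$\dagger$}
\end{equation}

\setcounter{claim}{0}
\begin{claim}\label{ClCut}
If a cut between $Z_1$ and $Z_4$ has position $s$, then $\B$ meets $\{s-1,s,s+1,s+2\}$ and $\A$ meets $\{s-2,s-1,s,s+1\}$.
\end{claim}

\begin{proof}
By symmetry we only consider $\B$. Call a bridge \emph{forward} if it has no foot to the left of the current cut $(i,j)$. If $x_i$ is not a foot of a forward bridge, then $(i+1,j)$ is a cut, and $x_{i+1}$ is a foot of a forward bridge for this cut. The same applies to $y_j$. After at most one step on each rail, both vertices of the cut are feet of forward bridges. Let $(i,j)$ now denote this cut and $s'$ its position. It suffices to show that $\B$ contains $s'-1$ or $s'$.

Among the forward bridges at $x_i$, choose one whose first pair $(i,j+d)$ has $d$ minimal. Let $R$ be its first rung. Then $[b(R),a(R)-2]\subseteq\B$ and $a(R)-2\ge s'-1$, so we are done if $|R|\ge d$. Suppose that $|R|<d$. Each of $y_j,\ldots,y_{j+d-1}$ is a foot of a forward bridge, which does not contain $x_i$ and so has a rung crossing $R$. By (R2), $[a(R)-2d,a(R)-2]\subseteq\B$. Since $a(R)-2d<s'$, we are done.
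\end{proof}

\begin{claim}\label{ClEdge}
Every bridge between $Z_1$ and $Z_4$ is a single edge.
\end{claim}

\begin{proof}
Call a bridge between $Z_1$ and $Z_4$ \emph{large} if it is not an edge. A large bridge has at least three feet. Say that a rung is \emph{crossed} if it crosses a rung of another bridge. We need two observations, which remain valid when the rails or the directions are exchanged.

\emph{(a) If the last rung $R$ of a large bridge, at $(i,j)$, is not crossed, then some large bridge has $x_i$ as its only foot on $X$ and has feet on both sides of $y_j$, or the same holds with the rails exchanged.}

Since $|R|\ge2$, Lemma~\ref{LeRung}(2) puts in $\A$ all integers of the appropriate parity from $i+j-1$ to $i+j+2$. By Claim~\ref{ClCut}, $(i,j)$ is not a cut. So another bridge has feet on both sides of $(i,j)$. As none of its rungs crosses $R$, it has the stated form.

\emph{(b) If the last rung $R$ of a large bridge, at $(i,j)$, is crossed by a rung at $(i',j')$ with $i'>i$, then $x_i$ is the only foot of the bridge on $X$.}

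Otherwise some internal vertex $w_t$ of $R$ has a left exit to $X$. This exit and the part of $R$ from $w_t$ to $y_j$ form a second rung crossed by the same rung. Applying (R2) to both crossings, and then (R1), gives $2t\equiv0$. This contradicts \eqref{EqShort}.

Suppose that a large bridge exists. By (a), one whose last pair has maximal position has a crossed last rung. Among the large bridges with a crossed last rung, choose $D$ whose first pair has minimal position. By (b) and symmetry, we may assume that $D$ has a single foot $x_i$ on $X$, that its first rung $R'$ is at $(i,\gamma)$, and that its last rung $R$ is at $(i,\delta)$ with $\gamma<\delta$. Furthermore, $R$ is crossed by a rung $R_1$ at $(i_1,j_1)$ with $i_1>i$ and $j_1<\delta$.

\smallskip
\underline{Case A. $R'$ is crossed.}
Since $D$ has two feet on $Y$, (b) shows that the crossing rung $R_2$ is at some $(i_2,j_2)$ with $i_2<i$ and $j_2>\gamma$. Some internal vertex $w_t$ of $R$ has an exit to $y_\gamma$. The resulting rung at $(i,\gamma)$ also crosses $R_2$, so (R1) and (R2) give $a(R')\equiv b(R)+2t$. Now $a(R')-2\in\B$ and $[b(R)+2,a(R)]\subseteq\A$, whence $t=1$. Applying (R2) to $R,R_1$ and to $R_2,R'$, we obtain
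\begin{equation}\label{EqTwo}
(i_1-i_2)+(j_2-j_1)-|R_1|-|R_2|\equiv a(R')-b(R)\equiv2. \tag{$\ddagger$}
\end{equation}
This holds for every choice of such rungs $R_1,R_2$.

Suppose that $R_1,R_2$ lie in different bridges. If $j_2>j_1$, then \eqref{EqTwo} contradicts (R2). If $j_2\le j_1$, reroute $Y$ through $D$ from $y_\gamma$ to $y_\delta$. Then $R_2$, the segment $y_{j_2}\cdots y_{j_1}$ and $R_1$ form an ear of $X$, and \eqref{EqTwo} contradicts (R1).

So both lie in one bridge $E$. We may choose them anew so that $(i_1,j_2)$ is the last pair of $E$ and $(i_2,j_1)$ is its first pair, as follows. Let $v_0\cdots v_\lambda$ be the last rung of $E$. Form $R_2$ from an exit of some $v_r$ to $x_{i_2}$ and the segment $v_r\cdots v_\lambda$. Form $R_1$ from a segment $v_0\cdots v_{r'}$ and an exit of $v_{r'}$ to $y_{j_1}$, taking $r'=\lambda$ and no exit if $j_1=j_2$. By (R1), the left side of \eqref{EqTwo} is congruent to $2(r-r')$. As $2\lambda<q$, this forces $r=r'+1$. By (R3) the two exits intersect. But then $v_{r'}$ also has an exit to $x_{i_2}$, so we could have taken $r=r'$, a contradiction.

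\smallskip
\underline{Case B. $R'$ is not crossed.}
Let $E$ be the bridge given by (a) for $R'$. Its first pair has smaller position than that of $D$, so its last rung is not crossed. In particular $E$ has no last pair $(i',\gamma)$ with $i'>i$. Thus $x_i$ is its only foot on $X$, and its extreme feet $y_{\gamma'},y_{\delta'}$ on $Y$ satisfy
\[
\gamma'<\gamma<\delta'\le j_1<\delta.
\]
Reroute $Y$ through $E$ from $y_{\gamma'}$ to $y_{\delta'}$, backwards to $y_\gamma$, and through $D$ to $y_\delta$. Call the new rail $Y^*$. By (R1), $2(\delta'-\gamma)\equiv0$. In the same way, any two disjoint ears with interlacing ends overlap in a segment whose doubled length is $0$ modulo $q$. In particular $\delta'-\gamma\ge2$.

Let $F$ be a bridge of the original linkage at $y_{\gamma+1}$. A foot of $F$ to the left of $y_\gamma$ would give an overlap of length $1$ with an ear in $D$. A foot to the right of $y_{\delta'}$ would give an overlap of length $\delta'-\gamma-1$ with an ear in $E$. So its feet on $Y$ lie in $y_\gamma\cdots y_{\delta'}$, and $F\ne D,E$. Its only foot on $X$ is $x_i$, since neither $R'$ nor the last rung of $E$ is crossed.

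Let the first rung of $F$ be at $(i,\gamma+e)$ and have length $\ell$. Then $e\in\{0,1\}$ and $\ell+e\ge2$. With respect to $Y$, all its exits are right exits. With respect to $Y^*$, they are left exits and $y_{\gamma+e}$ has index congruent to $\gamma-e$. Writing $s=i+\gamma$, Lemma~\ref{LeRung}(2) gives
\[
[s+e-\ell,\ s+e+\ell-2]\subseteq\B,\qquad [s-e-\ell+2,\ s-e+\ell]\subseteq\A.
\]
Both intervals contain $s+e+\ell-2$, a contradiction.
\end{proof}

By Claim~\ref{ClEdge}, all rungs between $Z_1$ and $Z_4$ are edges. Their positions have the same parity, and no two differ by $2$ modulo $q$, because $\A\cap\B=\emptyset$. Together with (R2) this gives the following, and likewise with the rails exchanged:
\begin{quote}
$(**)$ If $x_iy_j$ is such a rung, then there is no such rung $x_{i'}y_{j-2}$ with $i'\ge i$.
\end{quote}
Some two rungs between $Z_1$ and $Z_2$ cross, since otherwise the positions of consecutive rungs would differ by one or two. Start at the cut $Z_1$. Whenever a vertex of the current cut has no rung ending to the right of the cut, advance it by one step. We obtain a cut again, and the process cannot pass two crossing rungs. So it stops at a cut not beyond $Z_2$, which we relabel as $(0,0)$.

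Both $x_0$ and $y_0$ have rungs to the right. By $(**)$, these can only be $x_0y_1$ and $x_1y_0$, so all positions are odd. A further rung $x_1y_j$ would have $j\ge2$ even. But then $y_{j-2}$ has a neighbor $x_{i'}$ with $i'\ge1$, contrary to $(**)$. Similarly $y_1$ has no further rung. Hence $x_0,y_0,x_1,y_1$ form a block, and $(2,2)$ is a cut both of whose vertices have rungs to the right. We repeat the argument until we have passed $Z_3$.
\end{proof}

\section{Proof of Theorem~\ref{ThMain}}

Let $n$ be sufficiently large in terms of $k$ and the constant $n(3)$ of Lemma~\ref{LeTube}. Put $M_0=10n$ and $M=M_0\cdot n(M_0)$. Suppose that $G$ is not good and that its diameter is large enough for Lemma~\ref{LeChain} with this $M$.

\setcounter{claim}{0}
\begin{claim}\label{ClNecklace}
$G$ contains a necklace of $M_0$ beads.
\end{claim}

\begin{proof}
By Lemma~\ref{LeChain}, $G$ has a chain $H$ with beads $B_1,\ldots,B_M$. Let $U_i$ be the vertex set of $B_i$ without the end it shares with the next bead, if any. Then $G[U_i]$ is connected. An $H$-path from $U_i$ to $U_j$ with $j-i>M_0$ closes the intermediate beads into the required necklace, so assume that there is none.

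Add each component of $G-H$ to a set $U_i$ in which it has a neighbor, and merge the sets in consecutive groups of $M_0$. This makes $G$ a tube of length $n(M_0)$. Its end sets are joined by three disjoint paths, so the claim follows from Lemmas~\ref{LeTube} and~\ref{LeFlexible}.
\end{proof}

By Lemma~\ref{LeNecklace}, $G$ satisfies (2) and (3). Therefore (1) fails, and every necklace of $G$ is twisted. In particular $G$ is not bipartite.

\begin{claim}\label{ClCyclic}
$V(G)$ has a partition $V_1,\ldots,V_n$ such that each $G[V_j]$ is connected, each edge joins equal or cyclically consecutive parts, and each $G-V_j$ is bipartite.
\end{claim}

\begin{proof}
Let $H$ be the necklace of Claim~\ref{ClNecklace}, and define the sets $U_i\subseteq V(H)$ as before, with cyclic indices. Fix two consecutive beads. The remaining beads, together with all $H$-paths having both ends in them, form a single bead. It makes a necklace with the two fixed beads, so it is bipartite.

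Suppose that an $H$-path joins $U_i$ to $U_j$, where $i,j$ have cyclic distance at least three. By the preceding paragraph, closing it along either side of $H$ gives an even cycle. The two closing paths then form an even closed walk going once around $H$, although $H$ is twisted. So no such $H$-path exists.

Add each component of $G-H$ to a set $U_i$ in which it has a neighbor, and merge the sets in consecutive groups of ten. This gives the partition. By $2$-connectivity every edge outside $H$ lies on an $H$-path. Hence all edges of $G-V_j$ belong to the bipartite bead obtained by fixing the two middle beads of $V_j$.
\end{proof}

\begin{claim}\label{ClBraid}
$G$ contains a braid, all of whose vertices have degree three in $G$, such that some $V_j$ lies in the braid and avoids its first and last $10k$ blocks.
\end{claim}

\begin{proof}
Any $n(3)$ consecutive parts form a bipartite tube. By Lemmas~\ref{LeFlexible}, \ref{LeNecklace} and~\ref{LeTube}, this tube has no three disjoint end-to-end paths. So it has a separator of at most two vertices meeting all its end-to-end paths. Choose many such separators, in tubes with at least $100k$ parts between them, and divide them into two long consecutive runs.

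In the portion of $G$ spanned by one of the runs there are two disjoint paths from the first separator to the last. Otherwise, deleting at most one vertex from each portion would disconnect $G$. Fix these two paths. All separators of this run are pairs, and cutting at every fifth one gives strips $\Sigma_1,\Sigma_2,\ldots$, as many as we wish.

Let $\tau_u$ be the total length of the fixed paths in $\Sigma_u$, and let $p_u=\sum_{v<u}\tau_v$. Let $q_u$ be the greatest common divisor of $k$ and all differences between lengths of linkages of $\Sigma_u$. It is even, since $\Sigma_u$ is bipartite. By the pigeonhole principle, some $k+2$ strips have the same value $q=q_u$, the same $p_u$ modulo $k$, and the same sets $\A,\B$.

Let $\Sigma_u$ and $\Sigma_v$ be the first and the last of them. Take a path $P$ joining the right pair of $\Sigma_u$ within $\Sigma_u$, and a path $P'$ joining the left pair of $\Sigma_v$ within $\Sigma_v$. Together with the fixed paths they form a cycle of length
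\[
|P'|+|P|+(p_v-p_u-\tau_u)\equiv|P'|-(\tau_u-|P|)\pmod k.
\]
We may also change the linkage in each of the other $k$ chosen strips. Each offers a set of length changes which contains $0$ and generates $q\Z_k$. It thus enlarges the set of attainable changes, unless that set is already $q\Z_k$. Consequently $G$ has a cycle of every residue modulo $k$ whose reduction modulo $q$ lies in $\A-\B$.

As (1) fails, some even $m$ is not in $\A-\B$. In particular $q\ge4$. The set $\B+m$ is disjoint from $\A$, so it is contained in $\B$ by Lemma~\ref{LeCover}. Therefore $\B+m=\B$ and $\A\cap\B=\emptyset$. Apply Lemma~\ref{LeBraid} to $\Sigma_u$ and keep the blocks strictly between $Z_2$ and $Z_3$. A part $V_j$ midway between these separators is as required.
\end{proof}

Let $K_1,\ldots,K_N$ be the blocks of this braid. Obtain $\Sigma$ from $G$ by deleting the blocks $K_i$ with $5k<i<N-5k$. Let $S$ be the left pair of $K_{N-5k}$ and $S'$ the right pair of $K_{5k}$. By Claims~\ref{ClCyclic} and~\ref{ClBraid}, $\Sigma$ remains bipartite when $k$ of the deleted blocks are restored at each end. The restored blocks join the two vertices of $S$, and also those of $S'$, by paths of lengths $4,8,\ldots,4k$.

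The vertices of $S$ are joined in $\Sigma$ by a path of length two, so $G$ has cycles of all residues that are $2\bmod 4$. A path of length $0\bmod 4$ between them would supply the other even residues. Hence every path in $\Sigma$ joining the vertices of $S$ has length $2\bmod4$, and the same holds for $S'$. Closing a linkage through the restored blocks at both ends shows likewise that every linkage has length $2\bmod4$.

We check that a linkage exists. The graph $\Sigma$ is connected, and every vertex outside $S\cup S'$ has a $3$-fan to $S\cup S'$, because $G$ is $3$-connected. Suppose that a vertex $z$ separates $S=\{x,y\}$ from $S'$. Let $\Lambda$ be induced by $z$ and the component of $\Sigma-z$ containing $S$, and choose $z$ so that $\Lambda$ is minimal. Then $z$ has a $2$-fan to $S$, and every vertex of $\Lambda$ outside $S\cup\{z\}$ has a $3$-fan to $S\cup\{z\}$. Thus $\Lambda+xy$ is $2$-connected. Lemma~\ref{LeCOY} gives two $(x,y)$-paths which are incongruent modulo $4$, a contradiction.

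So $\Sigma$ is a strip, where $Z_1,Z_2$ are the left pairs of $K_{N-3k},K_{N-k}$ and $Z_3,Z_4$ are the right pairs of $K_k,K_{3k}$. For $q=4$ we have $\A=\{2\}$ and $\B=\{0\}$. By Lemma~\ref{LeBraid}, all of $\Sigma$ between $Z_2$ and $Z_3$ lies in a braid. This braid overlaps the braid of Claim~\ref{ClBraid} at both ends, and their blocks agree there, since the blocks are the only $4$-cycles of a braid. Therefore $G$ is a cyclic sequence of blocks, with each right pair matched to the next left pair. The left pairs and the right pairs now form a bipartition of $G$.

This contradiction proves Theorem~\ref{ThMain}. \qed

\section{Exceptional graphs}\label{SecEx}

For $n\ge3$ the graph $K_{3,n}$ is $3$-connected and has cycles of lengths $4$ and $6$ only. So large order cannot replace large diameter in Theorem~\ref{ThMain}. Nor can $3$-connectivity be weakened to $2$-connectivity. For $k\ge12$ divisible by three, Lyngsie and Merker~\cite{LM} constructed arbitrarily large $2$-connected cubic graphs with no cycle of length $0\bmod k$, and their diameters tend to infinity.

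For $k\ge7$, the prism over a cycle of length $\lfloor(k-1)/2\rfloor$ is $3$-connected, has fewer than $k$ vertices, and has diameter at least $k/4$. It contains no cycle of length $0\bmod k$, so
\[
f(k)>k/4.
\]
The upper bound given by our proof is much larger, and we have not tried to optimize it. We do not know whether a sufficiently long path, in place of large diameter, already forces the conclusions of Theorem~\ref{ThMain}.

\end{document}
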